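\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,cite}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\I}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\av}[1]{\langle\!\langle#1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The defocusing modified Whitham equation]{Global Well-posedness of the Defocusing Modified Whitham Equation with Non-localized Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing modified Whitham equation is globally well-posed for small data in $H^s(\R)$, $s>3/2$, with no assumption of spatial localization. The $L^2$ norm may even be arbitrarily large, provided the derivative is correspondingly small. The solutions remain bounded in $H^s$, satisfy a global space-time estimate and decay uniformly, and their mass travels asymptotically at the linear group velocity. The main obstacle is the inflection point of the dispersion relation at zero frequency, near which small Sobolev data need not be weakly nonlinear. It is removed by a non-perturbative interaction Morawetz estimate whose length scale is selected, at each point of space-time, by the local mass of the solution.
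\end{abstract}

\maketitle

\section{Introduction}

Let $L=\ell(D)$ be the Fourier multiplier whose symbol
\[
\ell(\xi)=\sqrt{\frac{\tanh\xi}{\xi}}
\]
is the phase velocity of gravity waves on water of unit depth. Whitham \cite{W} combined this dispersion with the Burgers nonlinearity. His equation is close to KdV for long waves, but for short waves it is quasilinear and only weakly dispersive. It has solitary waves \cite{EGW}, a highest cusped wave \cite{EW} and breaking waves \cite{Hur}. We study its defocusing cubic counterpart\footnote{The reflection $x\mapsto-x$ turns \eqref{eq} into $u_t-Lu_x+(u^3)_x=0$. The long wave limit is the defocusing mKdV equation.}
\begin{equation}\label{eq}
u_t+Lu_x=(u^3)_x,\qquad u(0,x)=u_0(x),
\end{equation}
where $u$ is real and $x\in\R$. The flow conserves $\norm u_2$ and the energy
\[
\mathcal E=\int\Big(u\,(1-L)u+\frac12u^4\Big)\diff x .
\]
Neither quantity controls any derivative of $u$, and large solutions of modified Whitham equations can form shocks \cite{KSW}.

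For small data which are smooth and localized, Cui, Wang and Xin \cite{CWX} proved global existence and modified scattering for both signs of the nonlinearity. They assume that $\norm{u_0}_{H^{N}}$ with $N=10^7$, $\norm{xu_0}_{H^1}$ and $\norm{\jp\xi^{30}\widehat u_0}_\infty$ are small, and their bound for the Sobolev norm grows with time. Similar theorems had been obtained for the modified fractional KdV equation \cite{SW} and for mKdV \cite{GPR}. In all these works localization is the source of decay. Without it, the classical energy method gives a lifespan $\ep^{-2}$ for data of size $\ep$.

Ifrim and Tataru \cite{IT1} conjectured that localization is unnecessary for defocusing problems: \emph{one-dimensional dispersive flows with a defocusing cubic nonlinearity and small data have global, dispersive solutions}. This has been proved for semilinear Schr\"odinger equations \cite{IT1,IMT}, for quasilinear Schr\"odinger equations \cite{IT3} and for semilinear equations with more general dispersion \cite{IT4}. See also \cite{HIT} for long time bounds for quasilinear Klein--Gordon equations. In these works the dispersion relation has no inflection point, whereas
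\[
\Lambda(\xi)=\xi\ell(\xi)=\xi-\xi^3/6+O(\xi^5)
\]
has one at the origin.

We prove the conjecture for \eqref{eq} in the whole range $s>3/2$ of the classical local theory, and without requiring the $L^2$ norm to be small.

\begin{theorem}\label{main}
Let $s>3/2$ and $B>0$. There are $\bar\ep>0$ and $C$, depending only on $s$ and $B$, such that if
\begin{equation}\label{data}
\norm{u_0}_2\le B,\qquad \norm{\partial_xu_0}_{H^{s-1}}+\norm{u_0}_4^2\le\ep\le\bar\ep,
\end{equation}
then \eqref{eq} has a unique global solution $u\in C(\R;H^s(\R))$, and
\begin{equation}\label{bounds}
\sup_{t\in\R}\big(\norm{\partial_xu(t)}_{H^{s-1}}+\norm{u(t)}_4^2\big)+\norm{\partial_x(u^3)}_{L^2(\R;H^{s-1})}\le C\ep .
\end{equation}
Moreover $\norm{u(t)}_{W^{1,\infty}}\to0$ as $t\to\infty$, and there is a positive measure $\mathfrak m$ on $\R$ of mass $\norm{u_0}_2^2$ such that, for every bounded continuous $\chi$,
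\begin{equation}\label{asymp}
\begin{aligned}
\lim_{t\to\infty}\int\chi(\xi)|\widehat u(t,\xi)|^2\diff\xi&=\int\chi(\xi)\diff\mathfrak m(\xi),\\
\lim_{t\to\infty}\int\chi(x/t)\,u(t,x)^2\diff x&=\int\chi(\Lambda'(\xi))\diff\mathfrak m(\xi).
\end{aligned}
\end{equation}
\end{theorem}

In particular, every datum which is small in $H^s$ gives a global solution with $\norm{u(t)}_{H^s}\lesssim\norm{u_0}_{H^s}$. The theorem also applies to $u_0(x)=\delta^{1/2}\phi(\delta x)$, for an arbitrary $\phi\in H^s$ and small $\delta$. Such data are strongly nonlinear: without dispersion they break at a time of order $\delta^{-2}$, long before the linear dispersive time $\delta^{-3}$. Uniform decay fails for the focusing sign, because of small solitary waves \cite{EGW}. We make no claim about global existence in that case or for the quadratic equation. Nor does \eqref{asymp} describe the phase of $\widehat u$, as modified scattering does for localized data.

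The proof is a continuity argument. Let $u_\lambda$, $\lambda=1,2,4,\dots$, be the dyadic pieces of $u$, where $u_1$ contains all the low frequencies. Let $\ep_\lambda$ be a frequency envelope of $u_0$, let $N_1,N_2$ be large absolute constants, and put $\sigma=s-\frac12>1$. These objects are specified in Section \ref{notations}. For a smooth solution on $[0,T]$ we assume
\begin{subequations}\label{boot}
\begin{align}
\norm{u_\lambda}_{L^\infty_tL^2_x}&\le\ep^{-1/4}\ep_\lambda,&&\lambda\ge2;\label{b1}\\
\norm{u_\lambda\,u_\mu(\cdot+y)}_{L^2_{t,x}}&\le\ep^{-1/4}\jp y^{10}\ep_\lambda\mu^{-1/2},&&\lambda\ge N_1\mu,\ y\in\R;\label{b2}\\
\norm{u_\lambda}_{L^6_{t,x}}^3&\le\ep_\lambda\lambda^{-\sigma},&&\lambda>N_2.\label{b3}
\end{align}
\end{subequations}
In the same ranges, and uniformly in $T$, we shall deduce
\begin{subequations}\label{imp}
\begin{align}
\norm{u_\lambda}_{L^\infty_tL^2_x}&\lesssim\ep_\lambda;\label{i1}\\
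\norm{u_\lambda\,u_\mu(\cdot+y)}_{L^2_{t,x}}&\lesssim\jp y^{10}\ep_\lambda\mu^{-1/2};\label{i2}\\
\norm{u_\lambda}_{L^6_{t,x}}^3&\le\tfrac12\ep_\lambda\lambda^{-\sigma}.\label{i3}
\end{align}
\end{subequations}

At high frequencies we follow the scheme of Ifrim and Tataru \cite{IT1,IT3}. Frequency localized densities are corrected by quartic terms, so that they are conserved up to sextic errors. Interaction functionals in the tradition of \cite{CKSTT,PV} then give bilinear and $L^6$ bounds. Loss of derivatives is avoided by keeping the transport by $3u^2$ inside the fluxes.

This scheme cannot be closed by itself. The errors at one frequency involve lower frequencies, and so on down to the origin. There \eqref{eq} behaves like mKdV, whose critical space is $\dot H^{-1/2}$, so that at frequencies below $\norm{u_0}_2^2$ we face a large data problem. The equation is not known to be integrable, and at these frequencies we use only the exact conservation of mass and energy.

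Our starting point is an inequality of Tao \cite{T}: for defocusing KdV equations the centres of mass and of energy separate monotonically. Dodson \cite{D} turned it into an interaction estimate for almost periodic solutions of the quintic equation, on a length scale depending on time. Tao's inequality is not pointwise, and localizing it to a window of size $R$ produces errors which are not known to be integrable in time. The new ingredient of this paper, Proposition \ref{low}, rests on two observations.

First, if $M$ is the mass in the window and $RM$ is large, the defocusing terms absorb these errors. We therefore let $R$ depend on $t$, $x$ and the solution, through the size of $RM$. Second, the motion of the windows creates new errors, but these become small if the mass is measured in a much wider window and the level of $RM$ is averaged against a slowly decaying weight. The outcome is, roughly, the bound
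\[
\iint u^4u_x^2\diff x\diff t\lesssim\norm{u_0}_2^2\,\mathcal E
\]
for the low frequencies, with no restriction on the mass.

Section \ref{prelim} fixes the notation and proves the multiplier and resonance lemmas. The low frequency estimate occupies Section \ref{seclow}. The bounds \eqref{i1}, \eqref{i2} and \eqref{i3} are proved in Sections \ref{secHs}, \ref{secbil} and \ref{secL6}. Section \ref{secend} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}\label{notations}
The Fourier transform is unitary, $D=-\I\partial_x$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R)$. Set
\[
c=1-\ell,\qquad\omega(\xi)=\xi c(\xi)=\xi-\Lambda(\xi),\qquad d(D)=\partial_x(1+\partial_x)^{-1}.
\]
For a smooth odd function $f$ we write
\begin{equation}\label{divided}
f[\xi,\eta]=\frac{f(\xi)+f(\eta)}{\xi+\eta}=\int_0^1f'\big(\theta\xi-(1-\theta)\eta\big)\diff\theta .
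\end{equation}

Let $0<r\le1$. Let $\varphi$ be the dilate by $r$ of a fixed even bump function, with $0\le\varphi\le1$, $\varphi=1$ on $[-r,r]$, $\varphi=0$ outside $[-2r,2r]$ and $\sqrt{1-\varphi^2}$ smooth. The letters $\lambda,\mu,\nu$ range over $\{1,2,4,\dots\}$. Put $P_{\le\lambda}=\varphi(D/\lambda)$, $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. We write $u_\lambda=P_\lambda u$, $u_{>\lambda}=u-u_{\le\lambda}$ and so on, with $u_{\ge a}=u$ if $a\le1$. For $\lambda\ge2$ the spectrum of $u_\lambda$ lies in $r\lambda/2\le|\xi|\le2r\lambda$.

The constants are chosen in the following order. Let $N_0=2^{20}$. Lemma \ref{heavy} and Section \ref{secwin} provide $\delta_0>0$ and a dyadic $N_1\gg N_0$, both independent of $r$. We put $N_2=16N_0N_1$ and then fix $r$ so that
\begin{equation}\label{r}
2rN_2\le1,\qquad c(2rN_2)\le\delta_0/2 .
\end{equation}
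All these constants are absolute. From Section \ref{secHs} on, implicit constants may depend on $s$ and $B$.

With $\delta=s-3/2$, the frequency envelope (in the sense of Tao) is
\[
\ep_\lambda=\lambda^{-s}\Big(\ep\lambda^{-\delta}+\sum_{\nu\ge2}\min(\lambda/\nu,\nu/\lambda)^\delta\,\nu^s\norm{P_\nu u_0}_2\Big).
\]
It satisfies $\norm{P_\lambda u_0}_2\le\ep_\lambda$ for $\lambda\ge2$, and
\begin{equation}\label{env}
\sum_\lambda\lambda^{2s}\ep_\lambda^2\lesssim\ep^2,\qquad\ep_1\simeq\ep,\qquad\ep_{2\lambda}\simeq\ep_\lambda,\qquad\ep_{2\lambda}\le2^{-3/2}\ep_\lambda .
\end{equation}

\subsection{The Dispersion Relation}
\begin{lemma}\label{disp}
The function $\Lambda$ is smooth and odd, with $|\Lambda^{(n)}|\lesssim_n\jp\xi^{1/2-n}$. For $\xi>0$,
\begin{gather*}
\Lambda'\simeq\jp\xi^{-1/2},\qquad-\Lambda''=\omega''\simeq c'\simeq\xi\jp\xi^{-5/2},\\
c\simeq|d|^2,\qquad|\xi c'-2c|\lesssim c^2,\qquad\omega''\le3c'.
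\end{gather*}
The convolution kernels of $L$ and $\Lambda'(D)$ are integrable and have finite moments of all orders. The kernel $K$ of $L$ is even and positive, and $\int K=1$.
\end{lemma}

\begin{proof}
On $(0,\infty)$ we have $\Lambda=\sqrt{ab}$ with $a=\xi$ and $b=\tanh\xi$. Thus $\Lambda'>0$ and
\[
\frac{\Lambda''}\Lambda=\frac{b''}{2b}-\frac14\Big(\frac{a'}a-\frac{b'}b\Big)^2<0,\qquad c'=\frac{\Lambda-\xi\Lambda'}{\xi^2}>0 .
\]
The estimates with unspecified constants follow from the Taylor expansion at $0$ and the exponential decay of $\Lambda-\xi^{1/2}$ and its derivatives at infinity. Next,
\[
\ell^2=\sum_{n\ge0}\frac2{\xi^2+(n+\frac12)^2\pi^2}
\]
is a log-convex function of $\xi^2$. Hence $c$ is a concave function of $\xi^2$. This means $\xi c''\le c'$, and so $\omega''=2c'+\xi c''\le3c'$. Finally, $\ell$ and $\Lambda'$ are smooth symbols of negative order, and the positivity of $K$ is proved in \cite{EW}.
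\end{proof}

Consequently there is a function $\Phi$ on $[0,1]$ with
\begin{equation}\label{Phi}
\omega'=\Phi(c),\qquad\Phi(0)=0,\qquad0<m_0\le\Phi'\le3 .
\end{equation}

\subsection{Multiplier Theorems}
A finite measure $\mathfrak k$ on $\R^n$ defines the operator
\[
T(f_1,\dots,f_n)(x)=\int\prod_jf_j(x-y_j)\diff\mathfrak k(y),
\]
whose symbol is $\int e^{-\I y\cdot\xi}\diff\mathfrak k(y)$. The letter $\T$ denotes any such operator with $\int\jp y^k\diff|\mathfrak k|\lesssim_k1$ for all $k$. It may change from one occurrence to the next. The corresponding symbols are stable under products and under composition with bounded families of linear maps.

If a symbol $m$ is supported in a box with sides $l_j$ and $|\partial^\alpha m|\lesssim A\prod l_j^{-\alpha_j}$, then integration by parts bounds its kernel by
\begin{equation}\label{kernel}
C_kA\prod_jl_j\jp{l_jy_j}^{-k}\qquad\text{for all }k.
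\end{equation}
Its total mass is therefore $O(A)$, and if all $l_j\gtrsim1$ the operator is $A\T$.

The next lemma moves a slowly varying weight through such an operator.

\begin{lemma}\label{loc}
Let $h(x)=\jp{(x-y)/R}^{-5}$ with $R\ge1$, and let $\T$ be bilinear with symbol $\tau$. For real $f,w\in L^2$ put
\begin{gather*}
\mathrm{Err}(f,w)=\int h^2\,\T(f/h,w/h)\diff x-(\tau(D,-D)f,w),\\
\Delta=R^{-2}(c(D)f,f)+R^{-4}\norm f_2^2 .
\end{gather*}
\begin{enumerate}
\item We have $|\mathrm{Err}(f,w)|\lesssim R^{-1}\norm f_2\norm w_2$. If $\tau=O(\xi^2+\eta^2)$, then $|\mathrm{Err}(f,w)|\lesssim\Delta^{1/2}\norm w_2$.
\item If $\tau(\xi,\eta)=\tau(-\eta,-\xi)$, then $|\mathrm{Err}(f,f)|\lesssim R^{-2}\norm f_2^2$. If in addition $\tau=O(\xi^4+\eta^4)$, then $|\mathrm{Err}(f,f)|\lesssim\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral equals
\[
\iint\frac{h(x+b)^2}{h(x+b-a)h(x)}f(x+b-a)w(x)\diff x\diff\mathfrak k(a,b).
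\]
Expand the quotient at $a=b=0$. Its derivatives of order $n$ are $O(R^{-n})$, up to a power of $\jp{(a,b)}$. Therefore
\[
\mathrm{Err}(f,w)=\sum_{1\le|\alpha|\le3}\int\gamma_\alpha\,w\,\tau_\alpha(D)f\diff x+O(R^{-4}\norm f_2\norm w_2),
\]
where $\tau_\alpha(\xi)=(\partial^\alpha\tau)(\xi,-\xi)$ and $|\gamma_\alpha|+R|\gamma_\alpha'|\lesssim R^{-|\alpha|}$. If $\tau$ vanishes to order $n$ at the origin, then $|\tau_\alpha|\lesssim|d|^{n-|\alpha|}$ for $|\alpha|\le n$. Since $|d|^2\simeq c$, this proves (1).

The linear term of the expansion is $(a+b)h'/h$. Its contribution has symbol $(\partial_1\tau+\partial_2\tau)(\xi,-\xi)$, which vanishes under the symmetry in (2). If also $\tau=O(\xi^4+\eta^4)$, the terms with $|\alpha|=2$ are bounded by
\[
\norm{d(D)f}_2\norm{d(D)(\gamma_\alpha f)}_2\lesssim R^{-2}\norm{d(D)f}_2^2+R^{-3}\norm{d(D)f}_2\norm f_2\lesssim\Delta,
\]
and those with $|\alpha|=3$ by $R^{-3}\norm{d(D)f}_2\norm f_2\lesssim\Delta$.
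\end{proof}

When $\tau=\tau(\xi)$, part (1) is an $L^2$ bound for $h\,\tau(D)(f/h)-\tau(D)f$.

\subsection{Resonance Analysis}
We say that a function has \emph{size $A$} if its derivatives $\partial^\alpha$ are $O(A\prod\jp{\xi_j}^{-\alpha_j})$.

\begin{lemma}\label{res}
Let $f$ be odd, with $|f^{(n)}|\lesssim_n\jp\xi^{1-n}$. On the hyperplane $\xi_1+\dots+\xi_4=0$ the quotient
\[
\beta=\sum f(\xi_j)\Big/\sum\Lambda(\xi_j)
\]
extends smoothly. In the region $\jp{\xi_1}\gtrsim\max_j\jp{\xi_j}$ it has size $m^{1/2}$ as a function of $(\xi_2,\xi_3,\xi_4)$, where $m$ is the third largest of the $\jp{\xi_j}$.
\end{lemma}

\begin{proof}
Put $2a_1=\xi_2+\xi_3$, $2a_2=\xi_1+\xi_3$ and $2a_3=\xi_1+\xi_2$. Three integrations give
\[
\sum f(\xi_j)=-4a_1a_2a_3\Theta_f,\qquad\Theta_f=\frac18\int_{[-1,1]^3}f'''(\theta\cdot a)\diff\theta .
\]
We claim that $\Theta_\Lambda<0$. By symmetry assume $a_1\ge a_2\ge a_3\ge0$. If $a_1=0$, then $\Theta_\Lambda=-1$. Otherwise $a_1\Theta_\Lambda$ is the mean of $\Lambda''(a_1+\theta_2a_2+\theta_3a_3)$. For $\theta_3>-1$ the mean in $\theta_2$ is taken over an interval with positive centre. It is negative because $\Lambda''$ is odd and negative on $(0,\infty)$. Thus $\beta=\Theta_f/\Theta_\Lambda$ is smooth, and bounded frequencies are settled.

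Eliminating a variable of maximal order of magnitude preserves sizes. It therefore suffices to represent $\beta$ locally by a function of four independent variables which has size $m^{1/2}$. We may assume that $|\xi_1|\ge\dots\ge|\xi_4|$ and that $|\xi_1|$ is large. Fix $0<\kappa_2\ll\kappa_1\ll1$.

\emph{Case 1: $|\xi_3|\le\kappa_1|\xi_1|$.} Cancelling $\xi_3+\xi_4$ gives
\[
\beta=\frac{f[\xi_3,\xi_4]-f[\xi_1,\xi_2]}{\Lambda[\xi_3,\xi_4]-\Lambda[\xi_1,\xi_2]}.
\]
Use the quotient in \eqref{divided} when $|\xi+\eta|\gtrsim\jp{(\xi,\eta)}$, and the integral otherwise. This shows that $f[\xi,\eta]$ has size $1$, and that $\Lambda[\xi,\eta]$ is comparable to $\jp{(\xi,\eta)}^{-1/2}$ and has that size. Hence the denominator is comparable to $m^{-1/2}$ and has size $m^{-1/2}$.

\emph{Case 2: $|\xi_3|>\kappa_1|\xi_1|$, and either $|\xi_4|\le\kappa_2|\xi_1|$ or three frequencies have the same sign.} We have $\Lambda(\xi)=\operatorname{sgn}(\xi)|\xi|^{1/2}+O(1)$, and the square root is strictly subadditive. Hence $|\sum\Lambda(\xi_j)|\gtrsim m^{1/2}$. The numerator has size $m$ and the denominator has size $m^{1/2}$.

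\emph{Case 3: the frequencies are comparable, with two of each sign.} Write them as $k$, $k+a+b$, $-(k+a)$, $-(k+b)$, the first two being positive. Then
\[
\sum f(\xi_j)=ab\int_0^1\!\!\int_0^1f''(k+\theta a+\theta'b)\diff\theta\diff\theta'.
\]
The integral has size $m^{-1}$. The corresponding integral for $\Lambda$ has size $m^{-3/2}$ and is comparable to $-m^{-3/2}$.
\end{proof}

\section{Low Frequency Interactions}\label{seclow}

This section does not use \eqref{boot}, and it places no restriction on $\norm{u_0}_2$.

\begin{proposition}\label{low}
There is $\delta_1>0$ with the following property. Let $u\in C([0,T];H^\infty)$ solve \eqref{eq}, with $|u|\le\delta_1$. For dyadic $N$ put
\[
U^*(t,x)=\sup_a\jp a^{-5}|u_{\le N}(t,x+a)|.
\]
Then
\[
\int_0^T\!\!\int(U^*)^4|d(D)u|^2\diff x\diff t\lesssim_N\norm{u_0}_2^2\,\mathcal E+\norm{u_{>N_2}}_{L^6_{t,x}}^6 .
\]
\end{proposition}

\subsection{Local Conservation Laws}
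We assume $u\ne0$, and in this section only we replace $u(t,x)$ by $u(t,x+t)$. This changes none of the norms, and the equation becomes $u_t=\partial_x(c(D)u+u^3)$. Let $W$ be the bilinear operator with symbol $\omega[\xi,\eta]$. It is of type $\T$ by \eqref{divided}, and
\[
\partial_xW(f_1,f_2)=f_1\,\partial_xc(D)f_2+f_2\,\partial_xc(D)f_1 .
\]
It follows that $\rho_t=j_x$ and $e_t=k_x$, where
\begin{align*}
\rho&=u^2,&j&=W(u,u)+\tfrac32u^4,\\
e&=u\,c(D)u+\tfrac12u^4,&k&=W(c(D)u+u^3,u)+u^3(c(D)u+u^3).
\end{align*}

A \emph{window} is a pair $(y,R)\in\R\times(0,\infty)$. We write $z=(x-y)/R$, $g=\jp z^{-10}$, $h=g^{1/2}$ and
\[
(M,J,E,G)=\int g\cdot(\rho,j,e,k)\diff x,\qquad Q=MG-EJ .
\]
We shall compare $Q$ with $MF$, where
\[
F=\min_{0\le\gamma\le1}F(\gamma),\qquad F(\gamma)=\int g\big(|(c(D)-\gamma)u|^2+\gamma u^4+u^6\big)\diff x .
\]
Within one window we also use
\begin{gather*}
f=hu,\qquad w=hu^3,\qquad q=(f,w)=\int gu^4\diff x,\\
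\bar c=(c(D)f,f)/M,\qquad v=(c(D)-\bar c)f .
\end{gather*}
The quantity $\Delta$ of Lemma \ref{loc} is then $(R^{-2}\bar c+R^{-4})M$.

\subsection{Estimates in One Window}
Call a window \emph{heavy} if $RM\ge Z_0$, where $Z_0$ is a large constant. Since $M\lesssim\delta_1^2R$, heavy windows have $R\ge1$. H\"older's inequality gives $M^2\lesssim Rq$ and $q^2\le M\norm w_2^2$. Hence, in a heavy window,
\begin{equation}\label{holder}
R^{-2}M\lesssim Z_0^{-1}q,\qquad\Delta\lesssim Z_0^{-1}(\bar cq+\norm w_2^2),\qquad R^{-2}q\le\Delta^{1/2}\norm w_2 .
\end{equation}

\begin{lemma}\label{heavy}
If $Z_0$ is large and $\delta_1$ is small, every heavy window satisfies
\begin{gather}
F\simeq\norm v_2^2+\bar cq+\norm w_2^2,\qquad\Delta\lesssim Z_0^{-1}F,\label{F}\\
|Q|\lesssim MF,\qquad Q\ge C^{-1}MF-CR\int g\,u_{>N_2}^6\diff x.\label{Q}
\end{gather}
Moreover, if $\gamma\in[0,1]$ and $|\partial_x^n\psi|\lesssim R^{-n}g$ for $n\le2$, then
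\begin{equation}\label{first}
\Big|\int\psi\,(j-\Phi(\gamma)\rho)\diff x\Big|\lesssim(MF(\gamma))^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $D$ of multipliers.

\emph{Proof of \eqref{F}.} By Lemma \ref{loc}, $\norm{h(c-\gamma)u-(c-\gamma)f}_2^2\lesssim\Delta$. Also
\[
\norm{(c-\gamma)f}_2^2=\norm v_2^2+|\gamma-\bar c|^2M,\qquad\bar cq\le\gamma q+|\gamma-\bar c|M^{1/2}\norm w_2 .
\]
Absorbing $\Delta$ by \eqref{holder}, we obtain
\begin{equation}\label{Fgamma}
\norm{(c-\gamma)f}_2^2+\bar cq+\norm w_2^2\lesssim F(\gamma).
\end{equation}
The choice $\gamma=\bar c$ gives the reverse bound for $F$.

\emph{Proof of \eqref{first}.} Let $\mathfrak k$ be the kernel of $\omega'(D)$, which is even. By \eqref{divided},
\[
\int\psi W(u,u)\diff x=\iint u(x)u(x+a)\int_0^1\psi(x+\theta a)\diff\theta\diff x\diff\mathfrak k(a).
\]
By the trapezoidal rule this is $\int\psi u\,\omega'u\diff x+O(R^{-2}M)$. Lemma \ref{loc}, \eqref{Phi} and \eqref{Fgamma} give $\norm{h(\omega'-\Phi(\gamma))u}_2^2\lesssim F(\gamma)$. Since $R^{-2}M\lesssim q\le M^{1/2}\norm w_2$, \eqref{first} follows.

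\emph{Proof of \eqref{Q}.} Apply Lemma \ref{loc} to the symmetrized quadratic parts of $e,j,k$ and to the quartic part of $k$. We get
\begin{align*}
E&=(cf+w,f)-q/2+O(R^{-2}M),\\
J&=(\omega'f+w,f)+q/2+O(R^{-2}M),\\
G&=(cf+w,\omega'f+w)+O(\Delta+\Delta^{1/2}\norm w_2).
\end{align*}
The main terms of $E$ and $J$ are $O(\bar cM+q)$. By \eqref{holder}, the errors therefore contribute $O(Z_0^{-1/2}MF)$ to $Q$.

Put $w^\perp=w-qf/M$. Both $v$ and $w^\perp$ are orthogonal to $f$. By \eqref{Phi}, $\omega'f=\Phi(\bar c)f+mv$ for a multiplier $m$ with values in $[m_0,3]$. Using $\omega'-c=\xi c'$, we find
\begin{equation}\label{Qid}
\begin{aligned}
\frac QM&=(mv,v)+((1+m)v,w^\perp)+\norm{w^\perp}_2^2\\
&\quad+\frac q{2M}(\xi c'f,f)+\frac{q^2}{4M}+O(Z_0^{-1/2}F).
\end{aligned}
\end{equation}
As $\norm w_2^2=\norm{w^\perp}_2^2+q^2/M$, this gives $|Q|\lesssim MF$.

For the lower bound, choose $\kappa\in(0,1)$ so that $(m+\kappa)^2<4m$ for all $m\in[m_0,3]$. By Plancherel's theorem,
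\[
(mv,v)+((m+\kappa)v,w^\perp)+\norm{w^\perp}_2^2\gtrsim\norm v_2^2+\norm{w^\perp}_2^2 .
\]
The positivity of $K$ and the convexity of $u^4$ give the pointwise inequality $u^3\,cu\ge\frac14c(u^4)$, as in \cite{CC}. Since $|c(D)g|\lesssim R^{-2}g$, it follows that
\[
(v,w^\perp)=(cf,w)-\bar cq\ge-\bar cq-C\Delta^{1/2}\norm w_2 .
\]
We use this for the remaining term $(1-\kappa)(v,w^\perp)$. Finally, $|\xi c'-2c|\lesssim c^2$ and $q\le\delta_1^2M$ give
\[
\frac q{2M}(\xi c'f,f)\ge\bar cq-C\bar c^2q-C\delta_1^2\norm v_2^2 .
\]
For $Z_0$ large and $\delta_1$ small, \eqref{Qid} now yields
\begin{equation}\label{Q2}
Q\ge C^{-1}MF-C\bar c^2Mq,
\end{equation}
with $C$ independent of $r$. Choose $\delta_0$ so that the last term can be absorbed when $\bar c\le\delta_0$.

Suppose that $\bar c>\delta_0$, and write $u^\sharp=u_{>N_2}$. By \eqref{r}, Lemma \ref{loc} and \eqref{holder},
\[
\int g\,u_{\le N_2}^2\lesssim\norm{P_{\le N_2}f}_2^2+R^{-2}M\lesssim\norm v_2^2+q\lesssim F .
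\]
Hence $q\lesssim\int g(u^\sharp)^4+\delta_1^2F$ and $M\lesssim\int g(u^\sharp)^2+F$. Also $\int g(u^\sharp)^4\lesssim\delta_1^2M$. H\"older's inequality gives
\[
Mq\lesssim R\int g(u^\sharp)^6\diff x+\delta_1^2MF .
\]
After decreasing $\delta_1$, \eqref{Q} follows from \eqref{Q2}.
\end{proof}

\subsection{A Monotonicity Formula with Variable Windows}
For $S\ge1$, a subscript $S$ indicates the window $(y,SR)$. Thus $M\le M_S\le S^{10}M$ and $F(\gamma)\le F_S(\gamma)$. Let $\Gamma$ be a large constant. Until it is fixed, implicit constants do not depend on it. Put
\[
\zeta(t,y,R)=\log\frac{RM_\Gamma}{\Gamma^{10}Z_0}.
\]
Where $\zeta\ge0$, both $(y,R)$ and $(y,\Gamma R)$ are heavy. Differentiation of $g$ gives
\begin{equation}\label{zeta}
1\le R\zeta_R\le11,\qquad|\zeta_y|\le5/(\Gamma R).
\end{equation}
Let $\vartheta(\zeta)=e^{-\zeta/100}\chi_0(\zeta)$, where $\chi_0$ is smooth and nondecreasing, vanishes for $\zeta\le0$ and equals $1$ for $\zeta\ge1$. Define
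\[
\av\Psi=\int_0^T\!\!\iint\vartheta(\zeta)\,\Psi\,\frac{\mathrm dy\diff R}{R^3}\diff t,\qquad Y=\av{MF}.
\]

\begin{lemma}\label{avg}
For every function $\phi\ge0$ and every $t$,
\begin{equation}\label{carl}
\iint\vartheta(\zeta)\Big(\int\jp z\,g\,\phi\diff x\Big)\frac{\mathrm dy\diff R}{R^2}\lesssim\int\phi\diff x .
\end{equation}
In particular $Y<\infty$. With $M^\natural=\int\jp z^2gu^2\diff x$, we also have
\begin{equation}\label{scales}
\av{M^\natural F}\lesssim Y,\qquad\av{MF_\Gamma}\lesssim\Gamma^{1.11}Y .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and substitute $y=x-Rz$. We have
\[
|\zeta(x-Rz,R)-\zeta(x,R)|\le l,\qquad l=10\log(2\jp z).
\]
Using $\zeta(x,R)$ as the variable of integration, we get from \eqref{zeta}
\[
\int\vartheta(\zeta(x-Rz,R))\frac{\mathrm dR}R\le\int\sup_{|a|\le l}\vartheta(\zeta+a)\diff\zeta\lesssim1+l .
\]
Integration against $\jp z^{-9}\diff z$ proves \eqref{carl}. Since $F\lesssim\norm{u_0}_2^2$, and $R\ge1$ on the support of $\vartheta(\zeta)$, it follows that $Y$ is finite.

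If $\zeta'\ge\zeta$, then $\vartheta(\zeta)\le e^{(\zeta'-\zeta)/100}\vartheta(\zeta')$. Hence $\vartheta(\zeta)\le S^{0.11}\vartheta(\zeta_S)$, and rescaling $R$ gives $\av{M_SF_S}\le S^{2.11}Y$. The first bound in \eqref{scales} follows from
\[
M^\natural F\lesssim\sum_{S=1,2,4,\dots}S^{-8}M_SF_S .
\]

For the second bound, fix $t$, $R$ and an interval $I$ of length $\Gamma R$. For $y,y'\in I$ and $\Gamma$ large, \eqref{zeta} gives
\[
0\le\zeta(y',\Gamma R)-\zeta(y,R)\le5+11\log\Gamma .
\]
Moreover $F_\Gamma(y)\lesssim F_\Gamma(y')$. Integrating $g$ in $y$ gives $\int_IM\diff y\lesssim RM_\Gamma(y')$. Averaging over $y'\in I$, we obtain
\[
\int_I\vartheta(\zeta)MF_\Gamma\diff y\lesssim\Gamma^{0.11-1}\int_I\vartheta(\zeta_\Gamma)M_\Gamma F_\Gamma\diff y .
\]
It remains to sum over a partition of $\R$ and to rescale $R$, which costs $\Gamma^2$.
\end{proof}

\begin{lemma}\label{mono}
If $\Gamma$ is large enough, then $Y\lesssim\norm{u_0}_2^2\,\mathcal E+\norm{u_{>N_2}}_{L^6_{t,x}}^6$.
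\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} Introduce the potentials
\[
(\mathsf a,\mathsf b)(t,y,R)=\int\jp z^{-10}\int_{-\infty}^{y+Rz}(\rho,e)\diff x\diff z
\]
and the first moments $(\widetilde M,\widetilde E)=\int zg\cdot(\rho,e)\diff x$. In the variables $(t,y,R)$,
\[
\nabla\mathsf a=R^{-1}(J,M,\widetilde M),\qquad\nabla\mathsf b=R^{-1}(G,E,\widetilde E).
\]
Consider the vector field $X=\mathsf a\,\vartheta(\zeta)\nabla\mathsf b\times\nabla\zeta$. Its divergence is
\[
\frac{\vartheta(\zeta)}{R^2}\det\begin{pmatrix}\zeta_t&\zeta_y&\zeta_R\\J&M&\widetilde M\\G&E&\widetilde E\end{pmatrix}
=-\frac{\vartheta(\zeta)}{R^3}\big(R\zeta_RQ-I_1-I_2\big),
\]
where
\[
I_1=R\zeta_y\,Q\,\widetilde M/M,\qquad I_2=R\,(M\widetilde E-E\widetilde M)(\zeta_t-\zeta_yJ/M).
\]
The field $X$ vanishes for $R<1$. We have $0\le\mathsf a\lesssim\norm{u_0}_2^2$, and on the support of $X$
\[
|\nabla\zeta|\lesssim R^{-1},\qquad|\nabla\mathsf b|\lesssim R^{-1}\int\jp z\,gu^2\diff x .
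\]
By \eqref{carl}, $X$ is integrable. The divergence theorem, applied with cutoffs at large $|y|+R$, thus leaves only the boundary terms at $t=0$ and $t=T$.

To bound these, write $e=e_++\frac12c(D)(u^2)$ with
\[
e_+=\frac12\int K(a)\,(u(x)-u(x-a))^2\diff a+\frac12u^4\ge0,\qquad\int e_+\diff x=\mathcal E .
\]
The term $\frac12c(D)(u^2)$ contributes $O(R^{-2}M)=O(q)$ to $E$ and $\widetilde E$. Hence $|E|+|\widetilde E|\lesssim\int\jp z\,g\,e_+\diff x$. The time component of $X$ is $\mathsf a\,\vartheta(\zeta)(E\zeta_R-\widetilde E\zeta_y)/R$, so \eqref{carl} gives
\begin{equation}\label{stokes}
\big|\av{R\zeta_RQ-I_1-I_2}\big|\lesssim\norm{u_0}_2^2\,\mathcal E .
\end{equation}

\emph{Step 2: the main term.} By \eqref{Q}, \eqref{zeta} and \eqref{carl},
\[
\av{R\zeta_RQ}\ge C^{-1}Y-C\norm{u_{>N_2}}_{L^6_{t,x}}^6 .
\]

\emph{Step 3: estimate for $I_1$.} We have $|I_1|\lesssim\Gamma^{-1}M^\natural F$, so $\av{|I_1|}\lesssim\Gamma^{-1}Y$.

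\emph{Step 4: estimate for $I_2$.} Let $\gamma$ minimize $F(\gamma)$. The expression $M\widetilde E-E\widetilde M$ does not change when $e$ is replaced by
\[
e-\gamma\rho=u\big((c(D)-\gamma)u+\tfrac12u^3\big).
\]
By the Cauchy--Schwarz inequality,
\[
|M\widetilde E-E\widetilde M|\lesssim M(M^\natural F)^{1/2}.
\]
Now let $\gamma'$ minimize $F_\Gamma(\gamma')$, and put $V=\Phi(\gamma')$. Note that
\[
\zeta_t-V\zeta_y=\frac1{M_\Gamma}\int\partial_yg_\Gamma\,(j-V\rho)\diff x,
\]
and that $F(\gamma')\le F_\Gamma$. Applying \eqref{first} in the windows $(y,\Gamma R)$ and $(y,R)$ gives
\[
|\zeta_t-V\zeta_y|\lesssim\frac1{\Gamma R}\Big(\frac{F_\Gamma}{M_\Gamma}\Big)^{1/2},\qquad\Big|\frac JM-V\Big|\lesssim\Big(\frac{F_\Gamma}M\Big)^{1/2}.
\]
Therefore $|I_2|\lesssim\Gamma^{-1}(M^\natural F)^{1/2}(MF_\Gamma)^{1/2}$. By \eqref{scales}, $\av{|I_2|}\lesssim\Gamma^{-0.4}Y$.

Since $Y$ is finite, both errors can be absorbed in \eqref{stokes} when $\Gamma$ is large.
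\end{proof}

\subsection{Proof of Proposition \ref{low}}
Fix $\Gamma$ as in Lemma \ref{mono}. In a heavy window put $\tau=(F/M)^{1/2}$. The bound $\Delta\lesssim F$ implies
\begin{equation}\label{tau}
R^{-2}\lesssim\tau,\qquad R^{-2}(\bar c+\tau)\lesssim\tau^2 .
\end{equation}
On the support of $\varphi(\xi/N)$ we have $|c'|\simeq_Nc^{1/2}$. The Cauchy--Schwarz inequality in $\xi$ gives
\[
\norm{P_{\le N}f}_\infty^2\lesssim_N(\tau^2M+\norm v_2^2)\int_0^\infty\frac{c^{-1/2}\diff c}{\tau^2+(c-\bar c)^2}\lesssim\frac{\tau M}{(\bar c+\tau)^{1/2}}.
\]
From the kernel of $P_{\le N}$ we get $\norm{hu_{\le N}-P_{\le N}f}_\infty^2\lesssim_NR^{-2}M$, which obeys the same bound by \eqref{tau} and $R\ge1$. By Lemma \ref{loc},
\[
\norm{h\,d(D)u}_2^2\lesssim(\bar c+R^{-2})M\lesssim(\bar c+\tau)M .
\]
For $|x-y|\le R$ we have $U^*(x)\lesssim\norm{hu_{\le N}}_\infty$. Consequently
\begin{equation}\label{local}
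\int_{|x-y|\le R}(U^*)^4|d(D)u|^2\diff x\lesssim_N\tau^2M^3=M^2F .
\end{equation}

Integrate \eqref{local} against $R^{-2}\diff y\diff R\diff t$ over the set $\{1\le\zeta\le4\}$. On this set $M\lesssim1/R$ and $\vartheta(\zeta)\gtrsim1$, so the right side gives $O(Y)$. For fixed $(t,x)$, the set contains all $(y,R)$ with $|y-x|\le R$ and $2\le\zeta(t,x,R)\le3$. By \eqref{zeta}, these pairs have measure at least $2/11$. The proposition follows from Lemma \ref{mono}.\qed

\section{$H^s$ Norms}\label{secHs}

In Sections \ref{secHs}--\ref{secL6}, $u\in C([0,T];H^\infty)$ solves \eqref{eq} and satisfies \eqref{data} and \eqref{boot}, with $\ep$ small.

\subsection{Consequences of \eqref{b1}--\eqref{b3}}
We have $\mathcal E\lesssim\ep^2$, and therefore $\norm u_4\lesssim\ep^{1/2}$. Bernstein's inequality and \eqref{b1} give
\begin{equation}\label{Linf}
\norm{u_\lambda}_{L^\infty_{t,x}}\lesssim\ep^{1/2}\lambda^{-\sigma},\qquad\lambda\ge1.
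\end{equation}
Hence Proposition \ref{low} applies. By \eqref{b3}, $\norm{u_{>N_2}}_{L^6_{t,x}}^3\lesssim\ep$, so
\begin{equation}\label{lowb}
\norm{(U^*)^2d(D)u}_{L^2_{t,x}}\lesssim_N\ep .
\end{equation}

\begin{lemma}\label{tri}
Let $\nu\ge\mu\ge\mu'$, $\nu\ge2$ and $y\in\R^3$. Then
\[
\norm{u_\nu(\cdot+y_1)u_\mu(\cdot+y_2)u_{\mu'}(\cdot+y_3)}_{L^2_{t,x}}\lesssim\jp y^{10}\ep_\nu\mu^{-\sigma}.
\]
If $\nu\ge N_1\mu'$, the right side can be multiplied by $\ep^{1/4}(\mu')^{-1/2}$.
\end{lemma}

\begin{proof}
If $\nu\ge N_1\mu'$, use \eqref{b2} and \eqref{Linf}. Otherwise the three frequencies are comparable. If $\mu'>N_2$, use \eqref{b3}. If $\mu'\le N_2$, then $\nu<N:=N_1N_2$. In this case $u_\nu=\T(d(D)u)$ and $|u_\mu(x+a)|+|u_{\mu'}(x+a)|\lesssim\jp a^5U^*(x)$. We conclude by \eqref{lowb}, since $\ep\lesssim\ep_\nu$.
\end{proof}

For $\nu_1\ge\dots\ge\nu_6$ with $\nu_2\ge2$, put
\[
Z(\nu_1,\dots,\nu_6)=\sup_{y\in\R^6}\jp y^{-20}\Big\|\prod_ju_{\nu_j}(\cdot+y_j)\Big\|_{L^1_{t,x}}.
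\]
Applying Lemma \ref{tri} to $(\nu_1,\nu_3,\nu_6)$ and to $(\nu_2,\nu_4,\nu_5)$ gives
\begin{equation}\label{six}
\sum_{\nu_5,\nu_6}Z\lesssim\ep_{\nu_1}\ep_{\nu_2}(\nu_3\nu_4)^{-\sigma}.
\end{equation}
The part of this sum where $\nu_1\ge N_1\nu_6$ gains a factor $\ep^{1/4}$.

\subsection{Density-Flux Identities}
Let $\lambda\ge N_0$, and let $\rho^{(2)}$ be the quadratic expression in $u$ with a symbol $p$ of one of the following types.
\begin{itemize}
\item[(H)] $p$ is real, $p(\xi,\eta)=p(\eta,\xi)=p(-\xi,-\eta)$, $|\partial^\alpha p|\lesssim\lambda^{-|\alpha|}$, and $p$ is supported where $r\lambda/4\le|\xi|,|\eta|\le4r\lambda$.
\item[(L)] $\lambda=N_0$ and $p=\varphi(\xi/N_0)\varphi(\eta/N_0)$, so that $\rho^{(2)}=u_{\le N_0}^2$.
\end{itemize}
Let $a(\eta)=p(-\eta,\eta)$, and let $j^{(2)}$ have symbol $-p(\xi,\eta)\Lambda[\xi,\eta]$. For type (H), $\rho^{(2)}$ and $\lambda^{1/2}j^{(2)}$ are sums of terms $\T(u_\nu,u_{\nu'})$ with $\lambda/8\le\nu,\nu'\le8\lambda$. For type (L) the same holds with $\nu,\nu'\le8\lambda$.

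\begin{lemma}\label{df}
For every solution of \eqref{eq} in $C_tH^s$ we have $\rho_t=j_x+\Rem$, where
\[
\rho=\rho^{(2)}+\rho^{(4)},\qquad j=j^{(2)}+j^{(4)}+3u^2\rho^{(4)}
\]
and
\begin{align}
\rho^{(4)}&={\sum}'\lambda_3^{1/2}\,\T(u_{\lambda_1},\dots,u_{\lambda_4}),\qquad j^{(4)}=\sum\T(u_{\lambda_1},\dots,u_{\lambda_4}),\label{four}\\
\Rem&={\sum}'\lambda_3^{1/2}\,\T(u_{\ge\lambda_1/32},\dots,u_{\ge\lambda_4/32},u_x,u).\label{rem}
\end{align}
The sums run over $\lambda_1\ge\dots\ge\lambda_4$. In $\sum'$ we have $\lambda_2\ge\max(\lambda_1/64,2^{-8}\lambda)$. For type (H), the sum for $j^{(4)}$ has $\lambda_2\ge\lambda/32$.

Let $b$ and $f$ be the symbols of $\rho^{(4)}$ and $j^{(4)}$. Where all $|\xi_j|\simeq\lambda$ they have sizes $\lambda^{1/2}$ and $1$. At every permutation of $(k,k,-k,-k)$,
\begin{equation}\label{diag}
f+\Lambda'(k)\,b=\tfrac12\big(3a(k)+ka'(k)\big).
\end{equation}
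The lemma holds for every $r\in(0,1]$, with constants depending on $r$.
\end{lemma}

\begin{proof}
\emph{Step 1: quartic terms.} Put $\xi=\xi_1+\dots+\xi_4$ and $\Omega=\sum\Lambda(\xi_j)$. The expression $\partial_t\rho^{(2)}-\partial_xj^{(2)}$ is quartic, with symbol $\I n$, where
\[
n=\frac12\sum_j(\xi-\xi_j)\,p(\xi-\xi_j,\xi_j).
\]
We need to solve
\begin{equation}\label{division}
n-\Omega b=\xi f .
\end{equation}
We do so near the support of each dyadic block, ordered so that $\lambda_1\ge\dots\ge\lambda_4$, and then sum over the blocks.

For type (H), $n$ vanishes on the blocks with $\lambda_2<\lambda/32$, and there we take $b=f=0$. For type (L), $n=3\xi/2$ on the blocks with $\lambda_1\le N_0/8$, and there we take $b=0$ and $f=3/2$. On the other blocks put
\[
n_0=-\frac12\sum_j\xi_ja(\xi_j),\qquad\chi=\varphi(16\xi/\lambda_1),\qquad b=\chi\,\beta(\xi_1-\xi,\xi_2,\xi_3,\xi_4).
\]
Here $\beta=n_0/\Omega$ on $\xi=0$ is given by Lemma \ref{res}. Then $b$ has size $\lambda_3^{1/2}$, and it vanishes on the block if $\lambda_1\ge64\lambda_2$.

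The function $n_1=n_0-\Omega b$ has size $\lambda_1$ and vanishes on $\xi=0$. Hence
\[
\frac{n_1}\xi=(1-\chi)\frac{n_1}\xi+\chi\int_0^1\partial_1n_1(\xi_1-\theta\xi,\xi_2,\xi_3,\xi_4)\diff\theta
\]
has size $1$. With $p_1(\eta',\eta)=\partial_{\eta'}(\eta'p(\eta',\eta))$, we also have
\[
\frac{n-n_0}\xi=\frac12\sum_j\int_0^1p_1(\theta\xi-\xi_j,\xi_j)\diff\theta,
\]
which is the symbol of an operator $\T$. The sum of these two quotients is $f$. Together with \eqref{kernel}, this proves \eqref{four} and the stated sizes.

To get \eqref{diag}, differentiate \eqref{division} in $\xi_1$ at the given point, where $\xi=\Omega=0$. This gives $f+\Lambda'(k)b=\partial_1n$. The symmetries of $p$ imply $\partial_2p(-\eta,\eta)=-\partial_1p(-\eta,\eta)=a'(\eta)/2$. Therefore
\[
2\partial_1n=3(a+ka'/2)-ka'/2=3a+ka'.
\]

\emph{Step 2: a commutator formula.} We claim that for all $\mu$ and $y$,
\begin{equation}\label{comm}
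P_\mu\partial_x(u^3)(x-y)=3u(x)^2\,\partial_xu_\mu(x-y)+T_y(u_{\ge\mu/32},u_x,u)(x),
\end{equation}
where each moment of the kernel of $T_y$ is bounded by a power of $\jp{\mu y}$. For $\mu\le32$ this is immediate.

For $\mu\ge64$ write $u=u^l+u^h$ with $u^h=u_{\ge\mu/32}$, and put $V=3(u^l)^2$. We have $P_\mu(u^l)^3=0$ and $\mu u^h=\T(u_x)$. The expressions
\[
P_\mu\partial_x\big(3u^l(u^h)^2+(u^h)^3\big)(x-y),\qquad(3u^2-V)(x)\,\partial_xu_\mu(x-y)
\]
have the form $\mu\,T_y(u^h,u^h,u)$, so they are acceptable. If $k_\mu$ is the kernel of $P_\mu$, what remains is
\[
\int k_\mu'(y')\big(V(x-y-y')-V(x)\big)u^h(x-y-y')\diff y'.
\]
Write the difference as an integral of $V_x=6u^lu^l_x$ over a segment of length $|y+y'|$. Since $\int|k_\mu'(y')||y+y'|\diff y'\lesssim\jp{\mu y}$, and similarly for higher moments, \eqref{comm} follows.

\emph{Step 3: sextic terms.} Each block of $\rho^{(4)}$ has a kernel bounded by \eqref{kernel}, with $A=\lambda_3^{1/2}$ and $l_j=\lambda_j$. Apply \eqref{comm} to each of its four factors. The nonlinear part of $\partial_t\rho^{(4)}$ then equals $3u^2\partial_x\rho^{(4)}$ plus terms of the form \eqref{rem}. Finally,
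\[
3u^2\partial_x\rho^{(4)}=\partial_x(3u^2\rho^{(4)})-6uu_x\rho^{(4)},
\]
and the last term has the form \eqref{rem} as well. For $u\in C_tH^s$, the series \eqref{four} and \eqref{rem} converge absolutely in $L^1_x$, locally uniformly in time.
\end{proof}

\subsection{Proof of \eqref{i1}}
\begin{lemma}\label{reml}
For both types, $\norm{\rho^{(4)}}_{L^\infty_tL^1_x}+\norm\Rem_{L^1_{t,x}}\lesssim\ep_\lambda^2$.
\end{lemma}

\begin{proof}
In $\rho^{(4)}$, estimate the two highest frequencies by \eqref{b1} and the other two by \eqref{Linf}. This gives $\ep^{1/2}\ep_\lambda^2$.

In \eqref{rem}, decompose the six arguments into frequencies $\mu_1,\dots,\mu_6$. Let $\nu_1\ge\dots\ge\nu_6$ be their rearrangement, and put $m=\min(\mu_1,\mu_2,\mu_3)$. Then $\nu_2\ge\min(\mu_1,\mu_2)\ge2^{-13}\lambda\ge2$. For fixed $\mu_j$, the sum over $\lambda_1,\lambda_2$ has $O(\nu_2/\lambda)$ terms, and
\[
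\sum_{\lambda_4\le\lambda_3\lesssim m}\lambda_3^{1/2}\lesssim m .
\]
The derivative contributes a factor $\mu_5$.

If $\mu_5\le\min(\mu_1,\mu_2)$, then $m\mu_5\le\nu_3\nu_4$. Otherwise $m\le\nu_4$, $\nu_3\gtrsim\lambda$ and $\mu_5\le\nu_1$. In both cases $m\mu_5\lesssim(\nu_1/\lambda)\nu_3\nu_4$. By \eqref{six}, \eqref{env} and $\sigma>1$,
\[
\norm\Rem_{L^1_{t,x}}\lesssim\sum_{\nu_1,\nu_2\gtrsim\lambda}\frac{\nu_1\nu_2}{\lambda^2}\ep_{\nu_1}\ep_{\nu_2}\sum_{\nu_3,\nu_4}(\nu_3\nu_4)^{1-\sigma}\lesssim\ep_\lambda^2 .\qedhere
\]
\end{proof}

For $\lambda\ge N_0$, integrating the identity of Lemma \ref{df} with $\rho^{(2)}=u_\lambda^2$ gives \eqref{i1}. For $2\le\lambda<N_0$ we simply have $\norm{u_\lambda}_2^2\lesssim\mathcal E\lesssim\ep_\lambda^2$.

\section{Bilinear Norms}\label{secbil}

\subsection{Interaction of Two Densities}
Take a density $\rho$ of type (H) at frequency $\lambda$. Take a second density $\tilde\rho$, of either type, at a frequency $\mu\le\lambda$, and translate it by $y$ together with its flux and remainder. The quartic and sextic parts of $\rho\tilde j-\tilde\rho j$ are
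\begin{align*}
\mathcal Q&=\rho^{(2)}\tilde j^{(2)}-\tilde\rho^{(2)}j^{(2)},\\
\mathcal S&=\rho^{(2)}\tilde j^{(4)}+\rho^{(4)}\tilde j^{(2)}-\tilde\rho^{(2)}j^{(4)}-\tilde\rho^{(4)}j^{(2)}.
\end{align*}

\begin{lemma}\label{inter}
Let $m_\mu=\ep_\mu^2$ if $\tilde\rho$ has type \textup{(H)}, and $m_\mu=1$ if it has type \textup{(L)}. Then
\begin{gather}
\Big|\int_0^T\!\!\int(\mathcal Q+\mathcal S)\diff x\diff t\Big|\lesssim\ep_\lambda^2m_\mu+\ep\jp y^{20}\ep_\lambda^2\mu^{-2\sigma},\label{int1}\\
\norm{\mathcal S}_{L^1_{t,x}}\lesssim\jp y^{20}\ep_\lambda^2\mu^{-2\sigma}.\label{int2}
\end{gather}
The dyadic terms of $\mathcal S$ in which $\nu_1\ge N_1\nu_6$ satisfy \eqref{int2} with an additional factor $\ep^{1/4}$.
\end{lemma}

\begin{proof}
Every dyadic term of $\mathcal S$ has $\nu_2\gtrsim\lambda$, $\nu_2\ge2$, $\nu_4\gtrsim\mu$ and a coefficient $O((\nu_3/\mu)^{1/2})$. Summing \eqref{six} gives \eqref{int2} and the last assertion.

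The time derivative of $\iint_{x>x'}\rho(x)\tilde\rho(x')\diff x\diff x'$ is
\[
\int(\rho\tilde j-\tilde\rho j)\diff x+\iint_{x>x'}\big(\Rem(x)\tilde\rho(x')+\rho(x)\widetilde\Rem(x')\big)\diff x\diff x'.
\]
By \eqref{i1} and Lemma \ref{reml}, the space-time integral of $\rho\tilde j-\tilde\rho j$ is therefore $O(\ep_\lambda^2m_\mu)$. Up to exchanging the two densities, its terms of degree greater than six are
\[
\rho^{(4)}\tilde j^{(4)},\qquad3u^2\rho^{(2)}\tilde\rho^{(4)},\qquad3u^2\rho^{(4)}\tilde\rho^{(4)}.
\]
In each factor $\rho^{(4)}$ or $\tilde\rho^{(4)}$, estimate the two lowest frequencies by \eqref{Linf}. This absorbs $\lambda_3^{1/2}$ and gains $\ep$. Six factors remain, with $\nu_2\gtrsim\lambda$ and $\nu_4\gtrsim\mu$, and \eqref{six} applies again.
\end{proof}

\subsection{Proof of \eqref{i2}}\label{secwin}
Let $0<\theta\le1/10$. A \emph{$\theta$-piece at frequency $\lambda\ge N_0$} is a function $v=\phi_I(D)u$, where $\phi_I$ is real and supported in an interval $I$ of length $\theta r\lambda$ with centre $\xi_I\in[r\lambda/2,2r\lambda]$, and $|\phi_I^{(n)}|\lesssim|I|^{-n}$. A smooth partition of unity writes $u_\lambda$ as a sum of $O(1/\theta)$ such pieces and their conjugates. The \emph{low piece} is $v=u_{\le N_0}$, at frequency $N_0$, with $I=[-2rN_0,2rN_0]$ and $\xi_I=0$.

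In both cases Lemma \ref{df} applies to $\rho^{(2)}=|v|^2$, with constants depending on $\theta$. Put $o_I=|I|\sup_{2I}|\Lambda''|$. On $2I\times2I$, the derivatives of order $n$ of $\Lambda[\xi,-\eta]-\Lambda'(\xi_I)$ are $O(o_I|I|^{-n})$. Hence
\begin{equation}\label{flux}
\begin{gathered}
j^{(2)}=-\Lambda'(\xi_I)|v|^2+\int k_I(y)\,v(x-y_1)\bar v(x-y_2)\diff y,\\
|k_I(y)|\lesssim o_I|I|^2\jp{|I|y}^{-100}.
\end{gathered}
\end{equation}
The constant here is independent of $\theta$, and of $r$ as long as $4rN_0\le1$. Two pieces are called \emph{separated} if
\[
|\Lambda'(\xi_I)-\Lambda'(\xi_{I'})|\ge C_0(o_I+o_{I'}),
\]
where $C_0$ is a large multiple of the constant in \eqref{flux}.

\begin{lemma}\label{bil}
Let $v$ be a $\theta$-piece at frequency $\lambda$. Let $v'$ be a $\theta$-piece or the low piece, at a frequency $\mu\le\lambda$. If they are separated, then
\[
\norm{v\,v'(\cdot+y)}_{L^2_{t,x}}\lesssim_\theta\jp y^{10}\ep_\lambda\mu^{-1/2}.
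\]
\end{lemma}

\begin{proof}
Put $l=\min(1,|I|,|I'|)\gtrsim\theta$ and
\[
X=\sup_y\jp{ly}^{-10}\norm{v\,v'(\cdot+y)}_{L^2_{t,x}}<\infty .
\]
For the densities $|v|^2$ and $|v'(\cdot+y)|^2$, \eqref{flux} gives
\[
\iint\mathcal Q=\big(\Lambda'(\xi_I)-\Lambda'(\xi_{I'})\big)\norm{v\,v'(\cdot+y)}_{L^2_{t,x}}^2+O\big((o_I+o_{I'})\jp{ly}^{20}X^2\big).
\]
By Lemma \ref{inter}, the left side is $O_\theta(\jp{ly}^{20}\ep_\lambda^2\mu^{-2\sigma})$. Divide by $\jp{ly}^{20}$ and take the supremum in $y$. The separation allows us to absorb the last term. Since $o_{I'}\gtrsim\theta\mu^{-1/2}$, we get $X^2\lesssim_\theta\ep_\lambda^2\mu^{1/2-2\sigma}$, which is enough.
\end{proof}

We now choose $N_1$. The constants in the next two displays do not depend on $r$. If two $\theta$-pieces have $\xi_I\ge4\xi_{I'}$, then by Lemma \ref{disp}
\[
\Lambda'(\xi_{I'})-\Lambda'(\xi_I)\gtrsim\xi_{I'}|\Lambda''(\xi_{I'})|+\xi_I|\Lambda''(\xi_I)|\gtrsim\theta^{-1}(o_I+o_{I'}).
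\]
If $v'$ is the low piece, $v$ is at a frequency $\lambda\ge N_1$, and $rN_1\le1$, then
\[
\Lambda'(0)-\Lambda'(\xi_I)\gtrsim\min(\xi_I^2,1)\gtrsim\theta^{-1}o_I+(N_1/N_0)^2o_{I'}.
\]
For a small absolute $\theta$ and a large absolute $N_1$, both kinds of pairs are therefore separated. Summing Lemma \ref{bil} over the pieces gives \eqref{i2} for $\mu\ge N_0$. For $\mu<N_0$ we use $u_\mu=P_\mu u_{\le N_0}$ and the low piece.

\section{$L^6$ Norms}\label{secL6}

Let $\lambda>N_2$. Choose a bump function $\phi\ge0$, adapted to and supported in $[r\lambda/4,4r\lambda]$, and equal to $1$ on $[r\lambda/2,2r\lambda]$. Put
\[
v=\phi^3(D)u,\qquad\rho^{(2)}=|v|^2,\qquad\tilde\rho^{(2)}=\lambda^{-1}\operatorname{Re}(\bar v\,Dv).
\]
Both densities have type (H). For $k>0$ we have $a(k)=\phi(k)^6/2$ and $\tilde a(k)=ka(k)/\lambda$. Write $\mathsf X=\ep_\lambda^2\lambda^{-2\sigma}$. With $\mu=\lambda$ and $y=0$, \eqref{int1} becomes
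\begin{equation}\label{QS}
\iint(\mathcal Q+\mathcal S)=O(\ep\mathsf X).
\end{equation}

\subsection{The Quartic Term}
After symmetrization, $\int\mathcal Q\diff x$ is a positive constant times
\[
\int\frac{h^2A(k,k',h)}{2\lambda}\,\widehat v(k'+h)\overline{\widehat v(k+h)}\,\widehat v(k)\overline{\widehat v(k')}\diff k\diff k'\diff h,
\]
where
\[
A(k,k',h)=-\int_0^1\!\!\int_0^1\Lambda''\big(k+\theta_1(k'-k)+\theta_2h\big)\diff\theta_1\diff\theta_2\simeq\lambda^{-3/2}.
\]
Let $\mathcal Q_+(t)$ be the same form with $A$ replaced by
\[
A_0=A(k,k,h)^{1/2}A(k',k',h)^{1/2}.
\]
For each $h$, the integral in $(k,k')$ is then a squared modulus, so $\mathcal Q_+\ge0$.

Let $\mathcal G(t)$ be the quartic form, with the same normalization, whose symbol is
\[
\frac{\I h\,(A-A_0)}{2\lambda\,(k'-k)A}.
\]
This symbol is smooth because $A=A_0$ when $k=k'$. It has size $\lambda^{-1}$ and vanishes at $h=0$. Differentiation along the linear flow multiplies it by $\I(k'-k)hA$. Hence
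\[
\frac{\mathrm d\mathcal G}{\mathrm dt}=\mathcal Q_+-\int\mathcal Q\diff x+\int\mathcal S_1\diff x,\qquad|\mathcal G|\lesssim\lambda^{-1}\norm v_4^4\lesssim\ep_\lambda^4\lesssim\ep\mathsf X .
\]
Here $\mathcal S_1$ is a sum of terms $\lambda^{-1}\T(\phi^3(D)\partial_x(u^3),\bar v,v,\bar v)$ and their conjugates. Each of them has four frequencies $\gtrsim\lambda$, so it satisfies the bounds given for $\mathcal S$ in Lemma \ref{inter}.

Every term of $\mathcal S+\mathcal S_1$ has a factor at a frequency in $[\lambda/8,8\lambda]$. Put
\[
w=\sum_{\lambda/(16N_1)\le\nu\le16N_1\lambda}u_\nu .
\]
By the choice of $N_2$, all these $\nu$ are at least $N_0$. A term with a frequency outside this range has $\nu_1\ge N_1\nu_6$. Thus \eqref{QS} and $\mathcal Q_+\ge0$ imply
\begin{equation}\label{Sw}
\operatorname{Re}\iint(\mathcal S+\mathcal S_1)(w,\dots,w)\le C\ep^{1/4}\mathsf X .
\end{equation}

\subsection{The Sextic Term}
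On the spectrum of $w$, the symbol of $\mathcal S+\mathcal S_1$ has size $1$. The symmetrized symbol of a sextic expression at $(k,k,k,-k,-k,-k)$ is $1/20$ of its mean value on the plane wave $e^{\I kx}+e^{-\I kx}$. We compute this mean.

For $\mathcal S_1$ it is zero, since the symbol of $\mathcal G$ vanishes at $h=0$. On the plane wave, $\rho^{(2)}=2a$ and $j^{(2)}=-2a\Lambda'(k)$ are constant. By \eqref{diag}, $j^{(4)}+\Lambda'(k)\rho^{(4)}$ has mean $9a+3ka'$. The same formulas hold for $\tilde\rho$. The mean of $\mathcal S$ is therefore
\[
2a(9\tilde a+3k\tilde a')-2\tilde a(9a+3ka')=\frac{6ka^2}\lambda=\psi(k)^6,\qquad\psi(k)=\Big(\frac{3k}{2\lambda}\Big)^{1/6}\phi(k)^2 .
\]
The defocusing sign is what makes this quantity nonnegative, like $\mathcal Q_+$.

Let $\mathcal S_2$ be the symmetrization of $\mathcal S+\mathcal S_1-|\psi(D)u|^6$. Its symbol has size $1$ on the spectrum of $w$, and vanishes at all the points $(k,k,k,-k,-k,-k)$. Decompose $w$ into $\theta$-pieces $w_I$ and their conjugates, with a new small parameter $\theta$. Interpolation between $L^2$ and $L^\infty$, followed by Lemma \ref{tri}, gives
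\begin{equation}\label{l6}
\sum_I\norm{w_I}_{L^6_{t,x}}^6\lesssim\sum_{\nu\simeq\lambda}\norm{u_\nu}_{L^6_{t,x}}^6\lesssim\mathsf X,
\end{equation}
uniformly in $\theta$. Consider a term of $\iint\mathcal S_2(w,\dots,w)$ formed by six pieces.

\emph{Case 1: two of the pieces are separated.} Apply Lemma \ref{bil} to these two, \eqref{l6} to three others, and \eqref{Linf} to the last one. The sum of all such terms is $O_\theta(\ep^{1/2}\mathsf X)$.

\emph{Case 2: no two pieces are separated.} The six centres are then within $O(\theta\lambda)$ of one another. For small $\theta$, the integral vanishes unless exactly three factors are conjugated. In that case the derivatives of order $n$ of the symbol are $O(\theta(\theta\lambda)^{-n})$ on the relevant box. By \eqref{kernel}, the term is $O(\theta\prod_j\norm{w_{I_j}}_{L^6_{t,x}})$. Each piece occurs in $O(1)$ such terms, so by \eqref{l6} their sum is $O(\theta\mathsf X)$.

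Since $\psi(D)w=\psi(D)u$, we conclude from \eqref{Sw} that
\[
\norm{u_\lambda}_{L^6_{t,x}}^6\lesssim\norm{\psi(D)u}_{L^6_{t,x}}^6\le\big(C\theta+C_\theta\ep^{1/4}\big)\ep_\lambda^2\lambda^{-2\sigma}.
\]
Choosing first $\theta$ and then $\bar\ep$ small proves \eqref{i3}.

\section{Proof of Theorem \ref{main}}\label{secend}

\subsection{Global Existence}
The operator $L\partial_x$ is skew-adjoint on every Sobolev space, so the classical energy method applies to \eqref{eq} (see \cite{Kato,ABFS}). For $s>3/2$ there is a unique maximal solution in $C_tH^s$. It depends continuously on the datum, preserves higher regularity, and continues as long as its $H^s$ norm stays bounded. By the symmetry $(t,x)\mapsto(-t,-x)$ we consider only $t\ge0$.

Suppose first that $u_0\in H^\infty$. Since $\ep_\lambda\ge\ep\lambda^{-s-\delta}$, the best constants in \eqref{boot} depend continuously on $T$, and \eqref{boot} holds for small $T$. If $\bar\ep$ is small, \eqref{imp} strictly improves \eqref{boot}. Both therefore hold throughout the lifespan. In particular
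\[
\norm{\partial_xu(t)}_{H^{s-1}}^2+\norm{u(t)}_4^4\lesssim\mathcal E+\sum_{\lambda\ge2}\lambda^{2s}\ep_\lambda^2\lesssim\ep^2,
\]
and the solution is global.

Since $\partial_xu_1=\T(d(D)u)$, \eqref{lowb} bounds $\partial_x(u_1^3)$ in $L^2_tH^{s-1}$ by $C\ep$. The terms of $u^3$ whose highest frequency is $\nu\ge2$ have spectrum in $|\xi|\lesssim\nu$, and by Lemma \ref{tri} their sum is $O(\ep_\nu)$ in $L^2_{t,x}$. By \eqref{env}, $\norm{u^3-u_1^3}_{L^2_tH^s}\lesssim\ep$. This proves \eqref{bounds}.

A general datum is approximated by $P_{\le\nu}u_0$, which satisfies \eqref{data} with $2\ep$ for large $\nu$. Continuous dependence gives a global solution satisfying \eqref{bounds}. The estimate \eqref{lowb} also passes to the limit, and so does Lemma \ref{tri} with $\nu^{-s}$ in place of $\ep_\nu$.

\subsection{Decay}
We have
\[
\norm u_\infty^6\le2\norm{u^3}_2\norm{\partial_x(u^3)}_2\le2B\norm u_\infty^2\norm{\partial_x(u^3)}_2 .
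\]
Thus $u\in L^8_tL^\infty_x$. As $u_t$ is bounded, $\norm{u(t)}_\infty\to0$. Since $\norm{u_\lambda}_\infty\lesssim\lambda^{-\sigma}$, dominated convergence gives
\begin{equation}\label{decay}
\norm{u(t)}_{W^{1,\infty}}\lesssim\sum_\lambda\lambda\norm{u_\lambda(t)}_\infty\to0 .
\end{equation}

\subsection{Proof of \eqref{asymp}}
Replace $r$ by $2^{-n}r$, and denote the new dyadic pieces by $u'_\nu$. For $\nu>2^n$ we have $u_\nu'=u_{\nu/2^n}$. For $\nu\le2^n$ we have $u'_\nu=\T(u_{\le2})$, and also $u'_\nu=\T(d(D)u)$ if $\nu\ge2$. By Lemma \ref{tri} and \eqref{lowb}, the bound \eqref{six} holds for the new pieces, with $\nu^{-s}$ in place of $\ep_\nu$ and a constant depending on $n$. The proof of Lemma \ref{reml} then gives $\Rem\in L^1(\R_+\times\R)$ for every density of Lemma \ref{df} with base $2^{-n}r$.

Let $v=\phi(D)u$, where either $\phi(\xi)=\varphi(2^n\xi/N_0)$, or $\phi$ is real, smooth and supported in some interval $[k,2k]$ with $k>0$. The preceding paragraph and \eqref{decay} give an identity $\rho_t=j_x+\Rem$ in which $\Rem$ is integrable and
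\[
\norm{\rho-|v|^2}_{L^1_x}+\norm{j-j^{(2)}}_{L^1_x}\to0\qquad(t\to\infty).
\]
Hence $\norm{v(t)}_2^2$ converges. The functions $\phi^2$ span a dense subspace of $C_0([0,\infty))$. The measures $|\widehat u(t)|^2\diff\xi$ are even, have constant mass, and are tight by \eqref{bounds}. They therefore converge weakly to a measure $\mathfrak m$, which is the first assertion of \eqref{asymp}.

Suppose in addition that $\phi$ is supported in an interval of length $\theta\le1$ with centre $\xi_0$. As in \eqref{flux},
\[
\norm{j^{(2)}+\Lambda'(\xi_0)|v|^2}_{L^1_x}\lesssim\theta\norm v_2^2 .
\]
Let $\chi\in C_c^\infty$ and $z=(x+(T-t)\Lambda'(\xi_0))/T$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int\chi(z)\rho\diff x=-\frac1T\int\chi'(z)\big(j+\Lambda'(\xi_0)\rho\big)\diff x+\int\chi(z)\Rem\diff x .
\]
Integrate over $[T_0,T]$, let $T\to\infty$, and then let $T_0\to\infty$. We obtain
\begin{equation}\label{vel}
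\limsup_{T\to\infty}\Big|\int\chi(x/T)|v(T)|^2\diff x-\int\chi(\Lambda')\phi^2\diff\mathfrak m\Big|\lesssim_\chi\theta\int\phi^2\diff\mathfrak m .
\end{equation}

Choose finitely many such functions so that $\phi_0(\xi)^2+\sum_{i\ge1}\phi_i(|\xi|)^2$ is at most $1$, and equals $1$ for $|\xi|\le1/\theta$. The commutators of $\phi_i(D)$ with $\chi(x/T)$ tend to zero in operator norm. The mass at frequencies above $1/\theta$ is $O(\theta)$. Summing \eqref{vel} and letting $\theta\to0$ proves the second assertion of \eqref{asymp} for $\chi\in C_c^\infty$. The measures on both sides have the same total mass, so it holds for all bounded continuous $\chi$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
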